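\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cartan subalgebras via the trace form]{Cartan subalgebras of root-reductive Lie algebras via the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
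A root-reductive Lie algebra is a union of finite-dimensional reductive Lie algebras with compatible root decompositions. Dan-Cohen, Penkov, and Snyder proved that its Cartan subalgebras are exactly the centralizers of its maximal toral subalgebras, and that each of them is self-normalizing and nilpotent of depth at most $2$.

We give a short proof of this theorem. The original analysis of weight spaces for $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$ is replaced by one matrix identity, $xyx=0$, which follows from Lie's theorem and the nondegeneracy of the trace form.

A closing example shows that a Cartan subalgebra of a general locally reductive Lie algebra need not be nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proof of the main theorem of Dan-Cohen, Penkov, and Snyder \cite{DPS} on Cartan subalgebras of root-reductive Lie algebras, which extends the work of Neeb and Penkov \cite{NP} on $\fgl_\infty$. The theorem has two parts. The first, \cite[Theorem 3.2]{DPS}, characterizes the Cartan subalgebras of any locally reductive Lie algebra, in particular as the centralizers of maximal toral subalgebras. The second, \cite[Theorem 4.12]{DPS}, shows that in the root-reductive case they are nilpotent of depth at most $2$. We prove both in full, as Theorems \ref{characterization} and \ref{depth}. Apart from textbook facts, we quote only the decomposition of the derived algebra of a root-reductive Lie algebra into simple ideals \cite{DP}, which \cite{DPS} quotes as well. We do not need, and do not treat, the explicit description of Cartan subalgebras or the conjugacy problem studied in \cite{DPS}.

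Section \ref{locred} contains the first part. We observe that the Fitting null component $\overline{\fg^0(\fh)}$ of an \emph{arbitrary} subalgebra $\fh$ is the centralizer of the set $\fh_{ss}$ of semisimple parts of its elements. In \cite[Lemma 3.3]{DPS} this is proved for locally nilpotent splittable $\fh$, and splittability is established by stabilization arguments and the theory of splittable Lie algebras. Once these hypotheses are dropped, every characterization reduces directly to the equation $\fh=\fz_\fg(\fh_{ss})$. It is known that this equation alone defines Cartan subalgebras; cf.\ \cite[Definition 2.8]{N} and \cite[Theorem A.2]{DCP}, where the first part is extended to splittable subalgebras of locally reductive Lie algebras.

The principal simplification is in Section \ref{rootred}. The only earlier proof of the second part that we know is that of \cite{DPS}. It extends the natural modules of the simple ideals to $\fg$-modules by an inductive choice of scalars. It then applies a theorem of Dimitrov and Zuckerman on locally finite submodules of tensor products \cite[Appendix]{NP}, and computes the centralizer of a maximal toral subalgebra from the weight spaces of the natural modules. This is done for each of the three types, with subcases according to the rank of a pairing. We do not compute the centralizer. Instead we note that if $x$ lies both in a Cartan subalgebra $\fh$ and in a simple ideal, realized by matrices, then $a\mapsto xax$ is an operator of finite rank commuting with $\fh_{ss}$. Its image is therefore spanned by weight vectors, and so is trace-orthogonal to each nilpotent $y\in\fh$ in that ideal. This gives $xyx=0$, and the bound on the depth follows by polarization.

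The orthogonality argument is adapted from the classical proof that a maximal toral subalgebra of a semisimple Lie algebra is its own centralizer \cite[\S 8.2]{H}. The operator $a\mapsto xax$, and the expression of a double commutator through its polarization, are standard in Jordan theory; see \cite{J}, and \cite{FGG} for the related inner ideals of finitary Lie algebras. The paper ends with an example, not used in the proofs, which answers a question raised in \cite[\S 3]{DPS}.

\section{Preliminaries}

The ground field is $\C$, and the terminology is that of \cite{DPS}.

A Lie algebra $\fg$ is \emph{locally reductive} if $\fg=\bigcup_i\fg_i$ for a chain $\fg_1\subseteq\fg_2\subseteq\cdots$ of finite-dimensional reductive Lie algebras, each reductive in the next. The Jordan decompositions in the $\fg_i$ are then compatible, and we write $x=x_{ss}+x_{nil}$. Whenever $x\in\fg_i$, we have $x_{nil}\in[\fg_i,\fg_i]$, and $\ad x_{ss}$ and $\ad x_{nil}$ are the semisimple and nilpotent parts of $\ad x$ on $\fg_i$. The generalized kernel of an operator is the kernel of its semisimple part, so for $x,a\in\fg_i$,
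\begin{equation}\label{jordan}
[x_{ss},a]=0 \iff (\ad x)^n a=0 \text{ for some } n \iff (\ad x)^{\dim\fg_i}a=0.
\end{equation}

For a subalgebra $\fh$, put $\fh_{ss}:=\{x_{ss}: x\in\fh\}$, and call $\fh$ \emph{splittable} if $\fh_{ss}\subseteq\fh$. By \eqref{jordan}, the centralizer $\fz_\fg(S)$ of any subset $S\subseteq\fg$ is splittable.

A \emph{toral} subalgebra is one consisting of semisimple elements. A toral subalgebra $\ft$ is abelian. Indeed, for $x\in\ft$ the operator $\ad x$ is diagonalizable on $\ft$, and an eigenvector $y\in\ft$ satisfies $(\ad y)^2x=0$, whence $[y,x]=0$ by \eqref{jordan}. Conversely, commuting semisimple elements span a toral subalgebra.

A \emph{Cartan subalgebra} of $\fg$ is a locally nilpotent subalgebra $\fh$ satisfying $\fh=\fz_\fg(\fh_{ss})$. Here \emph{locally nilpotent} means that all finitely generated subalgebras are nilpotent. We say $\fh$ is nilpotent of \emph{depth at most $2$} if $[[\fh,\fh],\fh]=0$. Finally, for any subalgebra $\fh$,
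$$\fg^0(\fh):=\{a\in\fg : \exists n\ \forall x\in\fh,\ (\ad x)^na=0\},
\qquad \overline{\fg^0(\fh)}:=\bigcap_\fk\fg^0(\fk),$$
where $\fk$ ranges over the finite-dimensional subalgebras of $\fh$.

We realize $\fgl_\infty$ as the associative algebra of $\Z_{>0}\times\Z_{>0}$ matrices with finitely many nonzero entries, and $\fsl_\infty$ as its subspace of traceless matrices. The Lie algebras $\fso_\infty$ and $\fsp_\infty$ consist of the $a\in\fgl_\infty$ with $a^*=-a$, where $a^*:=Ja^{\top}J^{-1}$. The matrix $J$ is the identity for $\fso_\infty$, and is block diagonal with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ for $\fsp_\infty$. In both cases $*$ is a trace-preserving anti-automorphism of order $2$.

\section{Cartan subalgebras in the locally reductive case}\label{locred}

The first part of the theorem of \cite{DPS} reads as follows.

\begin{thm}\label{characterization}
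For a subalgebra $\fh$ of a locally reductive Lie algebra $\fg$, the following are equivalent:
\begin{enumerate}
\item $\fh$ is a Cartan subalgebra;
\item $\fh_{ss}$ is a subalgebra and $\fh=\fz_\fg(\fh_{ss})$;
\item $\fh$ is the centralizer of a maximal toral subalgebra of $\fg$;
\item $\fh=\overline{\fg^0(\fh)}$.
\end{enumerate}
When they hold, $\fh$ is splittable and self-normalizing, and $\fh_{ss}$ is a maximal toral subalgebra.
\end{thm}

\begin{proof}
We compare each condition with the equation
\begin{equation}\label{star}
\fh=\fz_\fg(\fh_{ss}).
\end{equation}
A finite-dimensional subalgebra $\fk$ and an element $a\in\fg$ lie in a common $\fg_i$, so \eqref{jordan} gives $\fg^0(\fk)=\fz_\fg(\fk_{ss})$. Intersecting over $\fk\subseteq\fh$, we obtain $\overline{\fg^0(\fh)}=\fz_\fg(\fh_{ss})$. Thus (4) is a restatement of \eqref{star}.

Conditions (1) and (2) include \eqref{star}. Suppose $\fh=\fz_\fg(\ft)$ with $\ft$ maximal toral. For $x\in\fh$, the element $x_{ss}$ centralizes $\ft$, so $\ft+\C x_{ss}$ is toral and $x_{ss}\in\ft$. As $\ft\subseteq\fh$, we get $\fh_{ss}=\ft$. Hence (3) also implies \eqref{star}.

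Now assume \eqref{star}. Being a centralizer, $\fh$ is splittable. So $\fh_{ss}$ is the set of all semisimple elements of $\fh$, and these are central in $\fh$. Hence $\fh_{ss}$ is a toral subalgebra. Any toral subalgebra containing it is abelian, so lies in $\fh$, and therefore equals $\fh_{ss}$. This proves (2) and (3). Each $x\in\fh\cap\fg_i$ acts on $\fh\cap\fg_i$ as $x_{nil}$ does, so $\fh\cap\fg_i$ is nilpotent by Engel's theorem. This proves (1). Lastly, let $a$ normalize $\fh$. For $t\in\fh_{ss}$ we have $[t,[t,a]]\in[t,\fh]=0$, so $[t,a]=0$ by \eqref{jordan}. Thus $a\in\fh$.
\end{proof}

\section{Cartan subalgebras in the root-reductive case}\label{rootred}

We first realize the simple direct summands of $[\fg,\fg]$ by matrices. We then prove the identity $xyx=0$ in one summand and deduce the theorem for $\fg$.

\subsection{Root-reductive Lie algebras and matrices}

A locally reductive Lie algebra $\fg$ is \emph{root-reductive} if the $\fg_i$ can be chosen, together with nested Cartan subalgebras, so that every root space of $\fg_i$ is a root space of $\fg_{i+1}$. This hypothesis enters only through the following result of Dimitrov and Penkov \cite[\S 2, Theorem 1]{DP}, in which the list of simple algebras comes from \cite[Theorem 4.4]{BB}.

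\begin{thm}\label{structure}
If $\fg$ is root-reductive, then $[\fg,\fg]$ is a direct sum of simple Lie algebras, each of which is finite dimensional or isomorphic to $\fsl_\infty$, $\fso_\infty$, or $\fsp_\infty$.
\end{thm}

Let $\fg$ be root-reductive and let $\fs$ be one of these summands. It is an ideal of $\fg$, since $[\fg,\fs]=[\fg,[\fs,\fs]]\subseteq[[\fg,\fg],\fs]\subseteq\fs$. Embed $\fs$ in $\fgl_\infty$ as in Section 2, or by any faithful finite-dimensional representation if $\dim\fs<\infty$. Let $A\subseteq\fgl_\infty$ be the associative algebra generated by $\fs$.

\begin{lemma}\label{action}
The adjoint action of $\fg$ on $\fs$ extends to an action on $A$ by derivations, in which semisimple elements act diagonalizably. For $g\in\fg$ and $a\in A$ we have $g\cdot a\in[\fs,a]$, and in particular $\Tr(g\cdot a)=0$.
\end{lemma}

\begin{proof}
The Lie algebra $\fg$ acts by derivations on $T:=\bigoplus_{k\geq1}\fs^{\otimes k}$, and semisimple elements act diagonalizably. Let $\mu:T\to A$ be the surjection given by multiplication. For $g\in\fg$ and $\tau\in T$, choose $\fg_i$ containing $g$ and all the factors in an expression for $\tau$. As $\fg_i$ is reductive, its ideal $\fs\cap\fg_i$ has a complementary ideal. So $g$ acts on $\fs\cap\fg_i$ as some $s\in\fs\cap\fg_i$ does, and
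$$\mu(g\cdot\tau)=\mu(s\cdot\tau)=[s,\mu(\tau)].$$
Hence $\ker\mu$ is $\fg$-stable, and the induced action on $A$ has the stated properties.
\end{proof}

Put $\fl:=\fgl_\infty$ if $\fs=\fsl_\infty$, and $\fl:=\fs$ otherwise. Then:
\begin{enumerate}
\item[(a)] $\fs\subseteq\fl\subseteq A$ and $[\fl,\fl]\subseteq\fs$, so $\fl$ is $\fg$-stable by Lemma \ref{action};
\item[(b)] the form $\Tr(ab)$ is nondegenerate on $\fl$;
\item[(c)] if $\dim\fs=\infty$ and $x\in\fs$, then $x\fl x$ is a finite-dimensional subspace of $\fl$.
\end{enumerate}
For (a), note that $\fsl_\infty$ generates $\fgl_\infty$ because $E_{ii}=E_{ij}E_{ji}$. Property (b) is clear for $\fgl_\infty$, and follows from Cartan's criterion if $\dim\fs<\infty$. For $\fso_\infty$ and $\fsp_\infty$ it holds because $c-c^*\in\fl$ and $\Tr(a(c-c^*))=2\Tr(ac)$ for all $a\in\fl$, $c\in\fgl_\infty$. For (c), if $x$ is supported in the upper left $n\times n$ corner, then so is $xax$; and if $x^*=-x$ and $a^*=-a$, then $(xax)^*=-xax$.

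\subsection{The case of a simple direct summand}

The next proposition is the key step. All products in it are matrix products.

\begin{prop}\label{key}
Let $\fh$ be a Cartan subalgebra of $\fg$. If $x,y\in\fh\cap\fs$ and $y$ is a nilpotent matrix, then $xyx=0$.
\end{prop}

\begin{proof}
Let $\ft:=\fh_{ss}$, a toral subalgebra with centralizer $\fh$. We claim that
\begin{equation}\label{orthogonal}
\Tr(yM)=0\quad\text{for every finite-dimensional $\ft$-stable subspace } M\subseteq\fl.
\end{equation}
Since $\ft$ acts on $M$ by commuting diagonalizable operators, it suffices to show that $\Tr(ym)=0$ for a vector $m\in M$ of some weight $\alpha\in\ft^*$. For $t\in\ft$, Lemma \ref{action} gives
$$0=\Tr(t\cdot(ym))=\alpha(t)\Tr(ym),$$
which settles the case $\alpha\neq0$. If $\alpha=0$, then $\ft$ annihilates the Lie algebra $\fk\subseteq\fl$ generated by $y$ and $m$, which lies in some $\fgl_n$. By (a), $[\fk,\fk]\subseteq\fs\cap\fz_\fg(\ft)\subseteq\fh$. As $\fh$ is locally nilpotent, $\fk$ is solvable. By Lie's theorem, $y$ and $m$ are upper triangular in a common basis of $\C^n$. The diagonal of the nilpotent matrix $y$ is then zero, so $\Tr(ym)=0$. This proves \eqref{orthogonal}.

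If $\dim\fs<\infty$, we take $M=\fl$ and get $y=0$ from (b). Otherwise we take $M=x\fl x$. This is a finite-dimensional subspace of $\fl$ by (c), and it is $\ft$-stable because $t\cdot(xax)=x(t\cdot a)x$. Thus
$$\Tr\big((xyx)a\big)=\Tr\big(y(xax)\big)=0\quad\text{for all } a\in\fl.$$
Since $xyx\in\fl$ by (c), property (b) yields $xyx=0$.
\end{proof}

\subsection{The general case}

We can now prove the second part of the theorem of \cite{DPS}.

\begin{thm}\label{depth}
Every Cartan subalgebra $\fh$ of a root-reductive Lie algebra $\fg$ is nilpotent of depth at most $2$ and satisfies $\fh=\fg^0(\fh)$.
\end{thm}

\begin{proof}
For each simple summand $\fs$ of $[\fg,\fg]$, let $N_\fs$ be the set of nilpotent matrices in $\fh\cap\fs$. We first check that these sets, together with $\fh_{ss}$, span $\fh$. For $h\in\fh$, splittability gives $h_{nil}\in\fh\cap[\fg,\fg]$. Let $y$ be the component of $h_{nil}$ in $\fs$. The summands are ideals of $\fg$, so $y$ centralizes $\fh_{ss}$, that is, $y\in\fh$. Moreover, $y$ lies in a finite-dimensional semisimple subalgebra of $\fs$, on which $\ad y=\ad h_{nil}$ is nilpotent. Representations of semisimple Lie algebras preserve the Jordan decomposition \cite[\S 6.4]{H}, so $y\in N_\fs$.

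Since $\fh_{ss}$ is central in $\fh$ and distinct summands commute, it is enough to prove $[[x,y],z]=0$ for $x,y,z$ in a single $N_\fs$. Proposition \ref{key} gives
$$xyz+zyx=(x+z)y(x+z)-xyx-zyz=0,$$
and likewise $yxz+zxy=0$. Therefore
$$[[x,y],z]=(xyz+zyx)-(yxz+zxy)=0.$$

In particular $(\ad h)^2\fh=0$ for all $h\in\fh$. So $\fh\subseteq\fg^0(\fh)\subseteq\overline{\fg^0(\fh)}=\fh$, by Theorem \ref{characterization}.
\end{proof}

The bound $2$ is attained in $\fso_\infty$ \cite[\S 4.2]{DPS}. It is asked in \cite[\S 3]{DPS} whether Cartan subalgebras of arbitrary locally reductive Lie algebras are nilpotent. The following example shows that they need not be, so some input such as Theorem \ref{structure} is unavoidable.

Fix $n\geq1$, and let $B$ be the free unital associative algebra on $p,q$ modulo all words of length greater than $n$. Each element of $B$ is a scalar plus a nilpotent element, and $(\ad p)^{n-1}q\neq0$. We construct full matrix algebras $A_1\subseteq A_2\subseteq\cdots$ and nested unital subalgebras $H_k\subseteq A_k$. Each $H_k$ will be isomorphic to a product of copies of $B$ and equal to its double commutant in $A_k$.

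Let $A_1:=\End_\C B$, and let $H_1$ be the algebra of left multiplications. It has these properties, as the left and the right multiplications are each other's commutants. Given $H_k\subseteq A_k$, let $c_1,\dots,c_r$ be a basis of the commutant of $H_k$. Index the rows and columns of $M_{r+1}(\C)$ by $0,\dots,r$, let $D$ be its diagonal subalgebra, and set
$$A_{k+1}:=A_k\otimes M_{r+1}(\C),\quad u:=1+\sum_{j=1}^r c_j\otimes E_{0j},\quad H_{k+1}:=u(H_k\otimes D)u^{-1}.$$
We identify $A_k$ with $A_k\otimes1$. Both properties pass from $H_k$ to $H_k\otimes D$, hence to $H_{k+1}$. Also $H_k\subseteq H_{k+1}$, because $u$ commutes with $H_k$.

The Lie algebra $\fg:=\bigcup_kA_k$ is locally reductive. Let $\fh:=\bigcup_kH_k$. The semisimple part of an element of $H_k$ is a linear combination of central idempotents of $H_k$, so $\fh\subseteq\fz_\fg(\fh_{ss})$. Conversely, if $a\in A_k$ centralizes $\fh_{ss}$, then it commutes with the idempotent
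$$u(1\otimes E_{00})u^{-1}=1\otimes E_{00}-\sum_{j=1}^r c_j\otimes E_{0j}\in H_{k+1}.$$
It then commutes with every $c_j$, and so lies in $H_k$. Thus \eqref{star} holds, and $\fh$ is a Cartan subalgebra containing a copy of $B$. Taking the direct sum of these pairs $\fh\subseteq\fg$ over all $n$, we obtain a locally reductive Lie algebra with a Cartan subalgebra which is not nilpotent.

\end{document}
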